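\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{braket}
\usepackage{bm}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stimulated emission tomography of spatial entanglement with logarithmically many seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stimulated emission tomography (SET) characterizes a source of photon pairs by seeding the signal field and recording the bright idler field. It has been used to measure the joint spatial mode distribution (JSMD) of spontaneous parametric down-conversion in the lowest radial Laguerre-Gaussian (LG) modes, one pair of modes at a time. Reconstructing a general two-photon amplitude on $d$ modes takes $d$ seeds. We show theoretically that far fewer seeds give the complete complex amplitude, radial modes included, when the pump profile and the phase-matching function are both unknown. The relevant quantity is the rank $r$ of the amplitude between the total and relative transverse momenta of the pair, which can equal one however strong the signal-idler entanglement is. For $r=1$ and noiseless data, the three seeds $LG_0^{0}$, $LG_0^{+1}$ and $LG_0^{-1}$ determine the amplitude, and no two seeds do. For stable reconstruction at a fixed accuracy, $O(r\log d)$ speckle seeds suffice, with an explicit error bound that covers detection noise and any departure from rank $r$. Every scheme with such a bound and preselected signal seeds needs $\Omega(r\log(d/r))$ of them.
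\end{abstract}

\maketitle

\textit{Introduction.}\textbf{---}The transverse structure of light gives a pair of photons access to a very large state space, which makes spatial entanglement attractive for quantum communication and imaging \cite{erhard,walborn}. Spontaneous parametric down-conversion (SPDC) produces this entanglement directly, and Schmidt numbers above 3000 have been reported \cite{prasad}. States of this size are hard to measure. In the Laguerre-Gaussian (LG) basis each photon carries an azimuthal index $l$ and a radial index $p$ \cite{mair,miatto}. Keeping $d$ modes per photon leaves $d^2$ complex amplitudes, whose squared moduli form the joint spatial mode distribution (JSMD).

Several methods shorten this task by using the structure of the source. Biphoton digital holography recovers the state from coincidence images in the thin-crystal limit \cite{zia}. Dehghan \textit{et al.} assume that the amplitude is the product of a pump function and a phase-matching function, and obtain both from coincidence images by numerical phase retrieval \cite{dehghan}. Prasad \textit{et al.} obtain the Schmidt modes without coincidences, assuming that the one-photon field is quasi-homogeneous \cite{prasad}.

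Stimulated emission tomography (SET) replaces photon counting with measurements on bright beams \cite{set}. Xu, Choudhary, and Boyd applied it to LG modes and measured the JSMD for $p_s=p_i=0$ and $|l|\le 6$, using one setting for each pair of modes \cite{xu}. Interferometric versions of SET also give the phase \cite{jizan,keller}, but they scan the amplitude as well. Damaceno \textit{et al.} recently showed that a few idler images are enough to evaluate entanglement witnesses, without reconstructing the state \cite{damaceno}. For a general amplitude the scan cannot be shortened. With fewer than $d$ seeds, some signal mode is orthogonal to all of them, and the amplitudes of that mode leave no trace in the data.

In this Letter, we show that for SPDC the $d$ seeds can be replaced by $O(\log d)$, and that this scaling is optimal. The result covers all radial indices and all phases, with an arbitrary pump, an arbitrary longitudinal crystal profile, and no thin-crystal approximation. We also find the exact number of seeds, three, that identifies a factorized amplitude from noiseless data. The results are stated in the main text and proved in the Supplemental Material that follows it.

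\textit{Theory.}\textbf{---}Consider a monochromatic pump with angular spectrum $E$, and a transversely uniform crystal of length $L$ with nonlinearity profile $\chi(z)$. Let $k_{p,s,i}$ be the pump, signal and idler wave numbers, and put $\eta=k_s/(k_s+k_i)$. The total and relative transverse wave vectors are
\begin{equation}
\q_+=\q_s+\q_i,\qquad \q_-=(1-\eta)\q_s-\eta\q_i .
\end{equation}
At low gain and in the paraxial approximation, the normalized two-photon amplitude is \cite{walborn}
\begin{equation}
\Phi=E(\q_+)F(\Delta_++\Delta_-),\quad
F(\Delta)=\int_{-L/2}^{L/2}\!\chi(z)e^{i\Delta z}dz .
\label{eq:model}
\end{equation}
The phase mismatch is a sum of two terms,
\begin{equation}
\Delta_+=\bm\rho\cdot\q_++\beta|\q_+|^2,\quad
\Delta_-=\Delta_0+\frac{|\q_--\q_0|^2}{2\mu}.
\end{equation}
Here $\bm\rho$ and $\q_0$ describe walk-off, $\mu=k_sk_i/(k_s+k_i)$, and $2\beta=1/(k_s+k_i)-1/k_p$. When $\Delta_+$ is negligible, $\Phi$ is a function of $\q_+$ times a function of $\q_-$. We call any nonzero square-integrable amplitude of that form \emph{factorized}.

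Choose LG bases with waists $w_s$ and $w_i$ such that $k_sw_s^2=k_iw_i^2$, and let $\x_{s,i}=w_{s,i}\q_{s,i}/\sqrt2$. With $a=\sqrt\eta$ and $b=\sqrt{1-\eta}$, the vectors $\q_\pm$ are proportional to
\begin{equation}
\x_+=a\x_s+b\x_i,\qquad \x_-=b\x_s-a\x_i .
\end{equation}
This is the orthogonal transformation of a beam splitter. Its matrix elements between LG modes are the two-dimensional Moshinsky brackets \cite{moshinsky}, and it appears in a recent algebraic description of LG-pumped SPDC \cite{jinushi}. Let $\M[\Phi]$ be the operator whose integral kernel is $\Phi$ written in the new variables,
\begin{equation}
\M[\Phi](\x_+,\x_-)=\Phi(a\x_++b\x_-,\;b\x_+-a\x_-).
\label{eq:M}
\end{equation}
The Hilbert-Schmidt norm of $\M[\Phi]$ equals $\|\Phi\|$. If $\sigma_1\ge\sigma_2\ge\dots$ are its singular values, then
\begin{equation}
\tau_r(\Phi)=\Big(\sum_{k>r}\sigma_k^2\Big)^{1/2}
\end{equation}
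is the distance from $\Phi$ to the sums of at most $r$ factorized amplitudes. The $\sigma_k$ are not the Schmidt coefficients between signal and idler. A factorized amplitude has $\tau_1=0$, while its Schmidt number can be arbitrarily large.

Walk-off spoils the factorization only mildly. For the amplitude in Eq.~(\ref{eq:model}), we show in Sec.~S1 that
\begin{equation}
\tau_r(\Phi)\le\frac{\big\langle (L\Delta_+/2)^{2r}\big\rangle^{1/2}}{\sqrt\vartheta\;r!}.
\label{eq:tail}
\end{equation}
The average is taken with weight $|E|^2$. The number $\vartheta$ is the mean fraction of $\int|F|^2d\Delta$ that lies at $\Delta>\Delta_0+\Delta_+$, where emission is possible. As an example close to Ref.~\cite{xu}, take a uniform crystal with $L=2$~mm, a Gaussian pump of radius 1~mm, $|\bm\rho|\le0.1$, and $\beta=\Delta_0=0$. Then $\vartheta=1/2$, $\tau_1<0.15$, $\tau_2<0.013$, and $\tau_3<10^{-3}$.

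Finally, let $\HN$ be the span of the LG modes with $2p+|l|\le N$. Its dimension is $d=(N+1)(N+2)/2$, and we write $\Pi$ for the projector onto it. The amplitude to be measured is
\begin{equation}
\Psi=(\Pi\otimes\Pi)\Phi=\sum C^{l_s,l_i}_{p_s,p_i}\ket{l_s,p_s}\otimes\ket{l_i,p_i},
\end{equation}
and the truncation error is $\epsilon_N=\|\Phi-\Psi\|$.

\textit{Proposed experiment.}\textbf{---}The arrangement of Ref.~\cite{xu} needs two changes. First, the spatial light modulator in the seed arm prepares \emph{speckle seeds} $\alpha\in\HN$, whose $d$ LG coefficients are independent standard complex Gaussian numbers drawn in advance. Second, the idler is recorded in amplitude and phase, for instance by holography. A phase-locked reference at the idler wavelength can be generated in a second crystal driven by the same two lasers.

The stimulated idler is the partial overlap of the two-photon amplitude with the seed \cite{set,keller,damaceno}. After division by the overall gain, the field recorded in $\HN$ for the seed $\alpha_j$ is
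\begin{equation}
y_j=\braket{\alpha_j|\Psi}+n_j .
\label{eq:data}
\end{equation}
We take the noise vectors $n_j$ to be centered circular Gaussian, independent of each other and of the seeds, with $\EE\|n_j\|^2=\nu^2$. For shot-noise-limited heterodyne detection and $\|\Psi\|=1$, one has $\nu^2=d/\mathcal N$, where $\mathcal N$ is the mean number of stimulated photons per seed.

The seeds are processed in $T$ batches of $m$ each, and every batch is used once. Starting from $\Psi_0=0$, batch $t$ gives
\begin{align}
Z_t&=\Psi_{t-1}+\frac1m\sum_{j\in\text{batch }t}\alpha_j\otimes\big(y_j-\braket{\alpha_j|\Psi_{t-1}}\big),\notag\\
\Psi_t&=(\Pi\otimes\Pi)\,\M^{-1}\big[\,\mathcal T_r(\M[Z_t])\,\big],
\label{eq:alg}
\end{align}
where $\mathcal T_r$ keeps the $r$ largest terms of the singular value decomposition. The matrix $\M[Z_t]$ has at most $4d$ rows and columns, so the computation is polynomial in $d$. Equation~(\ref{eq:alg}) is singular value projection \cite{jain}, with the fresh batches of Gross's golfing argument \cite{gross}. The essential point is that the rank is truncated in the variables $\x_\pm$.

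\textit{Results.}\textbf{---}We first ask how many seeds identify the state when the whole idler field $\braket{\alpha|\Phi}$ is known exactly.

\textbf{Result 1.} \textit{The idler fields stimulated by $LG_0^{0}$, $LG_0^{+1}$ and $LG_0^{-1}$ determine a factorized amplitude uniquely among all factorized amplitudes. No two signal seeds have this property, even if the second is chosen after the first idler has been seen.}

Three of the seeds already used in Ref.~\cite{xu} therefore fix every coefficient $C^{l_s,l_i}_{p_s,p_i}$ of a factorized amplitude. The inversion in Sec.~S2 is explicit, but it relies on analytic continuation and carries no guarantee against noise. Our main result supplies that guarantee.

\textbf{Result 2.} \textit{Let $\Psi\in\HN\otimes\HN$ be arbitrary, let $r,T\ge1$ and $0<\delta<1$, and put $\kappa=1/\min(\eta,1-\eta)^2$. If each batch contains}
\begin{equation}
m\ge 260\,\kappa\, r\,\ln(8dT/\delta)
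\label{eq:m}
\end{equation}
\textit{speckle seeds, then with probability at least $1-\delta$}
\begin{equation}
\|\Psi_T-\Psi\|\le 2\tau_r(\Psi)+\frac{\nu}{\sqrt2}+2^{-T}\|\Psi\| .
\label{eq:err}
\end{equation}

For degenerate SPDC, $\kappa=4$. The statement does not assume Eq.~(\ref{eq:model}), conservation of orbital angular momentum, or any smoothness of the pump. A failure of the model enters only through $\tau_r$.

The mechanism is as follows. The estimate $Z_t$ is unbiased, but for $m\ll d$ its error is far larger in norm than the state. The transformation $\M$ spreads this error over many small singular values, whereas it concentrates the state in $r$ of them. Truncation therefore removes nearly all of the error.

Since $\tau_r(\Psi)\le\tau_r(\Phi)+\epsilon_N$, the distance from $\Psi_T$ to the untruncated state is at most
\begin{equation}
\epsilon=2\tau_r(\Phi)+3\epsilon_N+\nu/\sqrt2+2^{-T}.
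\end{equation}
Normalizing $\Psi_T$ at most doubles this distance. By the Cauchy-Schwarz inequality, the full JSMD is then correct to $2\epsilon$ in total variation. The same holds for the Schmidt spectrum, by Mirsky's inequality for singular values \cite{mirsky}.

The accuracy can also be checked from the data. Let $\hat\Psi\in\HN\otimes\HN$ be any estimate, and record $k$ further speckle seeds. Except with probability at most $(\sqrt e/2)^k$,
\begin{equation}
\|\hat\Psi-\Psi\|^2+\nu^2\le\frac2k\sum_{j=1}^k\big\|y_j-\braket{\alpha_j|\hat\Psi}\big\|^2 .
\label{eq:test}
\end{equation}
Thus 24 seeds give an error bar at 99\% confidence, for every $d$ and with no model of the source. This is a standard type of a posteriori test in randomized linear algebra \cite{halko}, and Sec.~S4 gives the short proof.

We next show that the logarithm in Eq.~(\ref{eq:m}) is the price of stability.

\textbf{Result 3.} \textit{For every $\Gamma\ge1$ there are constants $c_1,c_2>0$ with the following property. Let $1\le r\le c_1d$. Suppose that a scheme chooses $S$ signal seeds in advance, possibly at random, and receives their idler fields without noise. Suppose that for every $\Psi\in\HN\otimes\HN$ its estimate satisfies}
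\begin{equation}
\|\hat\Psi-\Psi\|\le\Gamma\tau_r(\Psi)+\|\Psi\|/10
\label{eq:robust}
\end{equation}
\textit{with probability at least $2/3$. Then $S\ge c_2\,r\ln(d/r)$.}

Result 2 meets Eq.~(\ref{eq:robust}) with $\Gamma=2$, $T=4$ and $\delta=1/3$. For fixed $\eta$ and $r\le d^{1-\gamma}$ with fixed $\gamma>0$, the optimal number of preselected signal seeds is therefore $\Theta(r\log d)$.

\textit{Discussion.}\textbf{---}We compare these costs with a mode-by-mode scan, at fixed $r$ and fixed accuracy. The number of seeds falls from $d$ to $O(\log d)$. The light budget falls too. Equation~(\ref{eq:err}) requires $\mathcal N=O(d)$, so $O(d\log d)$ stimulated photons suffice in total. An unprocessed scan with the same detector adds shot noise to each of the $d^2$ amplitudes and needs of order $d^2$ photons.

Without noise, the intensity projections of Ref.~\cite{xu} can replace the holographic detector. One measures the $d$ mode intensities of $y_j$, and then the interference of each mode with one occupied mode at two phases. These $3d-2$ projections give $y_j$ up to a phase. Two more, made with the auxiliary seeds $\alpha_j+\alpha_1$ and $\alpha_j+i\alpha_1$, fix that phase relative to $y_1$. The number of settings is then $O(d\log d)$ instead of $d^2$. Our noise analysis applies only to Eq.~(\ref{eq:data}).

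The closest mathematical results concern learning an operator from its response to a few inputs. Matrix probing requires the operator to lie in a known linear space of low dimension \cite{chiu}. Here both factors are unknown, and their products span the whole space. Single-probe identification requires a spreading function whose support has area at most one \cite{pfander,heckel}, and probing of low-rank symbols has relied on locality in phase space \cite{hu}. Result 2 imposes neither condition. To our knowledge, no earlier SET scheme has a proven error bound for the complete amplitude with a sublinear number of seeds under such general conditions.

The work has several limits. It is theoretical, and we report no experiment or simulation. The constant in Eq.~(\ref{eq:m}) is conservative. For $r=1$, $\kappa=4$, $T=4$ and $\delta=0.05$, the guaranteed number of seeds falls below $d$ only near $d=10^5$. Smaller batches can be tried and checked with Eq.~(\ref{eq:test}), but we have not proved that they converge. We do not claim that the dependence on $T$ is optimal. The lower bounds are worst-case statements, so further prior knowledge can reduce the count, and Result 3 does not cover adaptive seeds or seeding of both arms. Finally, identifying the measured matrix with the two-photon state assumes low gain and fixed signal and idler frequencies.

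\textit{Conclusions.}\textbf{---}The number of seeds needed for spatial SET is governed by the rank of the state between total and relative momentum, not by the entanglement between the two photons. Three LG seeds identify any factorized state. Logarithmically many speckle seeds reconstruct any state close to low rank, with a guaranteed error, and no preselected set of signal seeds does better by more than a constant factor at fixed rank and accuracy. The reconstruction yields the phases, the JSMD in all retained radial modes, and the Schmidt spectrum.

\section*{Supplemental Material}

\textit{S1. Derivation of Eq.~(\ref{eq:tail}).}\textbf{---}The change of variables $(\q_s,\q_i)\to(\q_+,\q_-)$ has unit Jacobian. For functions of $\Delta_-$ alone, $d^2q_-=2\pi\mu\,d\Delta_-$ with $\Delta_-\ge\Delta_0$. Plancherel's theorem and the definition of $\vartheta$ give
\begin{equation}
1=\|\Phi\|^2=4\pi^2\mu\,\vartheta\,\|E\|^2\|\chi\|^2 .
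\label{eq:norm}
\end{equation}
In Eq.~(\ref{eq:model}), replace $e^{i\Delta_+z}$ by its Taylor polynomial of degree $r-1$. The result is a sum of $r$ factorized amplitudes. The Taylor remainder $h(\q_+,z)$ obeys $|h|\le|L\Delta_+/2|^r/r!$. Extending the $\Delta_-$ integral to the whole line and using Plancherel's theorem again, we obtain
\begin{align}
\tau_r^2&\le 4\pi^2\mu\int d^2q_+|E|^2\int dz\,|\chi h|^2\notag\\
&\le 4\pi^2\mu\,\|E\|^2\|\chi\|^2\,\frac{\langle(L\Delta_+/2)^{2r}\rangle}{(r!)^2}.
\end{align}
Together with Eq.~(\ref{eq:norm}) this is Eq.~(\ref{eq:tail}). For a Gaussian pump of $1/e^2$ radius $w$ and $\beta=0$, the average equals $(2r-1)!!\,(L|\bm\rho|/2w)^{2r}$, which gives the quoted numbers.

\textit{S2. Proof of Result 1.}\textbf{---}We use the Bargmann transform \cite{bargmann},
\begin{equation}
\tilde f(\z)=\frac1{\sqrt\pi}\int d^2x\,f(\x)\,e^{-\z\cdot\z/2+\sqrt2\,\z\cdot\x-|\x|^2/2}.
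\end{equation}
It maps $L^2(\mathbb R^2)$ injectively to entire functions on $\mathbb C^2$, and sends the Hermite-Gaussian mode $HG_{jk}$ to $z_1^jz_2^k/\sqrt{j!k!}$. The two-photon version of the kernel is unchanged when the same real orthogonal map is applied to $(\x_s,\x_i)$ and $(\z_s,\z_i)$. Hence $\Phi=f(\x_+)g(\x_-)$ has the transform
\begin{equation}
\tilde\Phi(\z_s,\z_i)=\tilde f(a\z_s+b\z_i)\,\tilde g(b\z_s-a\z_i).
\end{equation}
The three seeds span $HG_{00}$, $HG_{10}$ and $HG_{01}$. Their idlers therefore give $\tilde\Phi$ and its first derivatives in $\z_s$ at $\z_s=0$:
\begin{equation}
P(\z)=\tilde f\,\tilde g,\qquad Q_j(\z)=a\,(\partial_j\tilde f)\,\tilde g+b\,\tilde f\,(\partial_j\tilde g).
\end{equation}
Here $j=1,2$, the function $\tilde f$ and its derivatives are evaluated at $b\z$, and $\tilde g$ and its derivatives at $-a\z$. We have $\partial_jP=b(\partial_j\tilde f)\tilde g-a\tilde f(\partial_j\tilde g)$ and $a^2+b^2=1$, so
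\begin{equation}
\frac{\partial_j\tilde f}{\tilde f}(b\z)=\frac{aQ_j(\z)+b\,\partial_jP(\z)}{P(\z)} .
\label{eq:inv}
\end{equation}
The function $P$ is a product of two nonzero entire functions, so it has no zeros on some open ball. There Eq.~(\ref{eq:inv}) determines $\tilde f$ up to a constant factor, and $P$ then determines $\tilde g$ up to the reciprocal factor. By analyticity, $\Phi$ is determined.

For the converse, let $\ket{\z}$ be the normalized coherent state with label $\z\in\mathbb C^2$, which is a displaced and tilted Gaussian beam. The amplitude $\ket{\z}\otimes\ket{0}$ is factorized, because in the variables $\x_\pm$ it equals $\ket{a\z}\otimes\ket{b\z}$. Given a nonzero seed $\alpha_1$, choose $\z_0$ with $\braket{\alpha_1|\z_0}\ne0$. Let $\alpha_2$ be the second seed used for the state $\ket{\z_0}\otimes\ket0$. The ratio $\braket{\alpha_2|\z}/\braket{\alpha_1|\z}$ is holomorphic near $\z_0$. A holomorphic function of two variables has no isolated point in any level set, so the ratio takes the same value at some nearby $\z_1\ne\z_0$. With $\lambda=\braket{\alpha_1|\z_0}/\braket{\alpha_1|\z_1}$, the amplitudes $\ket{\z_0}\otimes\ket0$ and $\lambda\ket{\z_1}\otimes\ket0$ give identical idlers for both seeds. They are not proportional. $\square$

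\textit{S3. Proof of Result 2.}\textbf{---}The space $\HN$ consists of the polynomials of degree at most $N$ multiplied by $e^{-|\x|^2/2}$. Thus $\M$ maps $\HN\otimes\HN$ to operators supported on $\mathcal H_{2N}$, whose dimension is $D=(2N+1)(N+1)\le4d$. We write $\|\cdot\|_{\rm op}$ for the operator norm, and use the Hilbert-Schmidt norm otherwise.

\emph{Step 1: a variance bound independent of $d$.} Let $\{e_k\}$ be an orthonormal basis of $\HN$, let $y$ be an idler field, and put $A_k=\M[e_k\otimes y]$. We claim that
\begin{equation}
\Big\|\sum_kA_k^\dagger A_k\Big\|_{\rm op},\ \Big\|\sum_kA_kA_k^\dagger\Big\|_{\rm op}\le\kappa\|y\|^2 .
\label{eq:var}
\end{equation}
For fixed $\x_+$, the functions $\x_-\mapsto b\,e_k(a\x_++b\x_-)$ are orthonormal. For any $f\in L^2(\mathbb R^2)$, Bessel's inequality gives
\begin{equation*}
\sum_k|(A_kf)(\x_+)|^2\le\frac1{b^2}\int d^2x_-\,|y(b\x_+-a\x_-)f(\x_-)|^2 .
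\end{equation*}
Integration over $\x_+$ yields $\sum_k\|A_kf\|^2\le b^{-4}\|y\|^2\|f\|^2$. The same argument with $\x_+$ and $\x_-$ exchanged gives $\sum_k\|A_k^\dagger f\|^2\le a^{-4}\|y\|^2\|f\|^2$. This proves Eq.~(\ref{eq:var}), which is a form of Werner's identity for quantum convolution \cite{werner}.

\emph{Step 2: decoupling.} Condition on the first $t-1$ batches, so that $R=\Psi-\Psi_{t-1}$ is fixed. Put $\omega^2=\|R\|^2+\nu^2/2$, which we may assume is positive. By Eqs.~(\ref{eq:data}) and (\ref{eq:alg}), $\M[Z_t]=\M[\Psi]+W$, where
\begin{equation}
W=\frac1m\sum_j\M\big[\alpha_j\otimes(\braket{\alpha_j|R}+n_j)-R\big].
\end{equation}
For the analysis only, introduce independent copies $\alpha_j'$ of the seeds, and define
\begin{equation*}
u_j=\frac{\alpha_j+\alpha_j'}{\sqrt2},\quad v_j=\frac{\alpha_j-\alpha_j'}{\sqrt2},\quad
\zeta_j=2\braket{v_j|R}+\sqrt2\,n_j .
\end{equation*}
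The vectors $u_j$ and $v_j$ are independent standard complex Gaussians. Hence $\zeta_j$ is a centered circular Gaussian vector, independent of $u_j$, with $\EE\|\zeta_j\|^2=4\omega^2$. Averaging over $\alpha_j'$ alone sends $\ket{u_j}\!\bra{v_j}$ to $(\ket{\alpha_j}\!\bra{\alpha_j}-\Pi)/2$, and $u_j$ to $\alpha_j/\sqrt2$. Therefore
\begin{equation}
W=\EE_{\alpha'}W',\qquad W'=\frac1m\sum_j\M[u_j\otimes\zeta_j].
\label{eq:dec}
\end{equation}

\emph{Step 3: the operator norm of $W$.} For a $D\times D$ matrix $A$, let $\mathcal D(A)$ be the Hermitian $2D\times2D$ matrix with off-diagonal blocks $A$ and $A^\dagger$. Its largest eigenvalue is $\|A\|_{\rm op}$. We use one published inequality \cite[Lemmas 3.4 and 4.3]{tropp}. For fixed Hermitian matrices $H_k$ and independent real standard Gaussians $g_k$,
\begin{equation}
\EE\tr e^{\theta\sum_kg_kH_k}\le\tr e^{\theta^2\sum_kH_k^2/2}.
\label{eq:tropp}
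\end{equation}
Fix the $\zeta_j$ and expand each $u_j$ in the basis $\{e_k\}$. A standard complex Gaussian coefficient multiplying a matrix $A$ contributes the two Hermitian matrices $\mathcal D(A)/\sqrt2$ and $\mathcal D(iA)/\sqrt2$. Their squares add to $\mathrm{diag}(AA^\dagger,A^\dagger A)$. Equations~(\ref{eq:var}) and (\ref{eq:tropp}) then give
\begin{equation}
\EE_u\tr e^{\theta\mathcal D(W')}\le2D\exp\Big(\frac{\kappa\theta^2}{2m^2}\sum_j\|\zeta_j\|^2\Big).
\end{equation}
If $\zeta$ has covariance eigenvalues $\lambda_l$ and $0\le s\sum_l\lambda_l<1$, then
\begin{equation*}
\EE e^{s\|\zeta\|^2}=\prod_l(1-s\lambda_l)^{-1}\le\Big(1-s\sum_l\lambda_l\Big)^{-1}.
\end{equation*}
The function $A\mapsto\tr e^{\theta\mathcal D(A)}$ is convex. Jensen's inequality and Eq.~(\ref{eq:dec}) thus give
\begin{equation}
\EE\tr e^{\theta\mathcal D(W)}\le8d\,(1-x)^{-m},\qquad x=\frac{2\kappa\theta^2\omega^2}{m^2},
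\end{equation}
whenever $x<1$. Choose $\ell=1/(4\sqrt{2r})$ and $\theta=m\ell/(4\kappa\omega)$. Then $x=1/(256\kappa r)\le1/1024$ and $\theta\ell\omega=2mx$. Markov's inequality and $\ln(1-x)\ge-x-x^2$ give
\begin{equation}
\Pr\big(\|W\|_{\rm op}\ge\ell\omega\big)\le8d\,e^{-mx(1-x)}\le\delta/T,
\label{eq:op}
\end{equation}
where the last step uses Eq.~(\ref{eq:m}).

\emph{Step 4: truncation.} The following argument is standard in low-rank estimation. Write $X=\M[\Psi]$, $X_r=\mathcal T_r(X)$, $Y=\mathcal T_r(X+W)$ and $\tau=\tau_r(\Psi)=\|X-X_r\|$. Since $Y$ is a best rank-$r$ approximation of $X+W$, we have $\|Y-X-W\|\le\|X_r-X-W\|$. Squaring, and using that $Y-X_r$ has rank at most $2r$, we find
\begin{align}
\|Y-X\|^2-\tau^2&\le2\,\mathrm{Re}\tr W^\dagger(Y-X_r)\notag\\
&\le2\sqrt{2r}\,\|W\|_{\rm op}\big(\|Y-X\|+\tau\big).
\end{align}
Hence $\|Y-X\|\le\tau+2\sqrt{2r}\,\|W\|_{\rm op}$. The projection $\Pi\otimes\Pi$ does not increase the distance to $\Psi$. By Eq.~(\ref{eq:op}) and a union bound, with probability at least $1-\delta$ every batch satisfies
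\begin{equation}
\|\Psi_t-\Psi\|\le\tau+\frac\omega2\le\tau+\frac{\nu}{2\sqrt2}+\frac12\|\Psi_{t-1}-\Psi\| .
\end{equation}
Iterating from $\Psi_0=0$ gives Eq.~(\ref{eq:err}). $\square$

\textit{S4. Proof of Eq.~(\ref{eq:test}).}\textbf{---}The residuals $\varrho_j=y_j-\braket{\alpha_j|\hat\Psi}$ are independent centered circular Gaussian vectors. Their covariance eigenvalues $\lambda_l$ sum to $V=\|\hat\Psi-\Psi\|^2+\nu^2$, which we may assume is positive. Thus $\EE e^{-\|\varrho_j\|^2/V}=\prod_l(1+\lambda_l/V)^{-1}\le1/2$. By Markov's inequality, $\sum_j\|\varrho_j\|^2\le kV/2$ has probability at most $e^{k/2}2^{-k}$. $\square$

\textit{S5. Proof of Result 3.}\textbf{---}We adapt the Gaussian-channel argument of Price and Woodruff for sparse recovery \cite{price}, using coherent states in place of coordinate vectors.

\emph{Step 1: the states.} Identify $\mathbb C^2$ with $\mathbb R^4$, and take the $n$ points of the lattice $3\mathbb Z^4$ that satisfy $|\z|^2\le N/2$. Then $n\ge c_0d$ for a universal constant $c_0>0$. Since $|\braket{\z|\z'}|=e^{-|\z-\z'|^2/2}$, the off-diagonal moduli in each row of the Gram matrix sum to at most $(\sum_{k\in\mathbb Z}e^{-9k^2/2})^4-1<0.1$. The eigenvalues of the Gram matrix therefore lie in $[0.9,1.1]$.

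Form $r$ disjoint groups of $B=\lfloor n/r\rfloor$ points. For small enough $c_1$ we have $B\ge16$, $rB\ge c_0d/2$, and $\ln B\ge\frac12\ln(d/r)$. Independently choose a uniform point $\z_k$ from each group and a uniform sign $s_k$. Put $\xi=1/(100\Gamma)$ and
\begin{equation}
u=\frac1{\sqrt r}\sum_{k=1}^rs_k\ket{\z_k},\qquad\Psi=(\Pi u+w)\otimes\ket0 .
\end{equation}
Here $w\in\HN$ is an independent circular Gaussian vector with covariance $(\xi^2/d)\Pi$. The operator $\M[u\otimes\ket0]$ has rank at most $r$, as noted in Sec.~S2.

The mode order $2p+|l|$ of $\ket{\z}$ is Poisson distributed with mean $|\z|^2\le N/2$. It exceeds $N$ with probability at most $e^{N/2}2^{-N}$. Hence $\|u-\Pi u\|\le\sqrt d\,(\sqrt e/2)^{N/2}$. This is at most $\xi$ when $c_1$ is small, because $d\ge1/c_1$.

\emph{Step 2: the data must carry much information.} With probability at least $15/16$ we have $\|w\|\le4\xi$. In that case $\|\Psi-u\otimes\ket0\|\le5\xi$, so $\tau_r(\Psi)\le5\xi$ and $\|\Psi\|\le1.05+5\xi$. By Eq.~(\ref{eq:robust}), with probability greater than $3/5$,
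\begin{equation}
\|\hat\Psi-u\otimes\ket0\|\le0.105+10.5\,\Gamma\xi=0.21 .
\end{equation}
Let $u'$ be the admissible value of $u$ for which $u'\otimes\ket0$ is closest to $\hat\Psi$. On this event $\|u'-u\|\le0.42$, so the coefficient vectors of $u$ and $u'$ are at squared distance at most $0.42^2/0.9<1/4$. Each group in which they use different points contributes $2/r$. They therefore differ in fewer than $r/8$ groups.

At most $2^rB^{r/8}$ of the $B^r$ choices of points lie this close to a given one. Let $I$ be the mutual information between $(\z_1,\dots,\z_r)$ and the data, conditioned on the seeds. Fano's inequality \cite{cover} and $B\ge16$ give
\begin{equation}
I\ge\frac35\,r\Big(\frac78\ln B-\ln2\Big)-\ln2\ge\frac r8\ln B .
\label{eq:Ilow}
\end{equation}

\emph{Step 3: each seed carries little information.} The seeds are independent of $u$ and $w$. Once they are fixed, the data depend only on the components of $\Pi u+w$ along at most $S$ orthonormal vectors in $\HN$. The random signs make the covariance of the coefficient vector diagonal, with entries at most $1/(rB)$. Each component therefore has signal power at most $1.1/(rB)$, and independent Gaussian noise of power $\xi^2/d$. The capacity bound for the complex Gaussian channel \cite{cover} gives
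\begin{equation}
I\le S\ln\Big(1+\frac{1.1\,d}{\xi^2rB}\Big)\le S\ln\Big(1+\frac{2.2}{c_0\xi^2}\Big).
\end{equation}
The last logarithm depends only on $\Gamma$. Comparison with Eq.~(\ref{eq:Ilow}) gives $S\ge c_2\,r\ln(d/r)$. $\square$

\end{document}
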